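\documentclass[a4paper,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{times}
\usepackage{hyperref}

\begin{document}

\title{On the absence of spacelike singularities in $4D$-Einstein-Gauss-Bonnet black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static black hole of $4D$-Einstein-Gauss-Bonnet gravity has a timelike singularity, whereas its counterpart in $D\geq5$ has a spacelike one. We show that this difference survives arbitrarily strong, time-dependent, spherically symmetric matter. If the matter obeys the dominant energy condition and has non-positive trace, no spacelike singularity of zero radius can form, and the trace condition is sharp. Up to any finite advanced time the mass is bounded above and the radius of trapped spheres is bounded below, explicitly in terms of the initial data. For null dust, Maxwell and magnetic Yang-Mills fields, characteristic data of any size have a solution on their whole null rectangle. If the influx decays at a mild rate, no outflux can contract the Cauchy horizon to zero radius. In Lovelock gravity of order $N$ with non-negative couplings, spacelike singularities are excluded in this way exactly when $D\leq2N$.
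\end{abstract}

\maketitle

Lovelock gravity \cite{lovelock} adds higher powers of curvature to the action of general relativity (GR) while keeping the field equation of second order. Its term of order $N$ is dynamical only for $D>2N$, and so the quadratic Gauss-Bonnet (GB) term needs at least five dimensions. Glavan and Lin \cite{glavan} proposed to retain its effect in four by dividing its coupling by $D-4$ before letting $D\to4$. This is the $4D$-Einstein-Gauss-Bonnet (EGB) prescription, and it extends to all Lovelock orders \cite{reglov}.

For a general metric the limit does not define a four-dimensional equation \cite{gurses}, and several completions have been proposed \cite{review}. For a spherically symmetric metric, static or not, the dimension enters only as a parameter and the limit is well defined. Equations of the same form also follow from four-dimensional non-polynomial actions \cite{nonpoly}. These spherical equations are our subject.

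Dadhich \cite{dadhich} pointed out that the limit changes the causal structure of the static vacuum black hole. The coupling acts like a charge, a Cauchy horizon appears, and the singularity turns from spacelike to timelike. Later studies of this structure in the presence of matter have treated particular models. Homogeneous dust collapse was solved in \cite{mtd}, and the central singularity of inhomogeneous dust was found to be locally naked in \cite{jaryal}; for dust in higher dimensions see \cite{dusthigh}. Inner horizons in related theories have been probed with thin shells \cite{shells}. For general matter, Di Filippo \cite{difilippo} extended the Penrose theorem to equations of this form. That theorem gives geodesic incompleteness but does not say what kind of boundary is reached.

The static solution need not be a good guide here. The Reissner-Nordstr\"om singularity is also timelike, and small two-ended scalar perturbations produce no spacelike singularity \cite{dafermos14}. Yet numerical evolution with a scalar field shows the Cauchy horizon contracting to zero radius and giving way to a spacelike singularity \cite{brady}; see \cite{vdm} for a rigorous result on its breakdown in collapse.

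In this letter we determine when the $4D$-EGB equation allows a spacelike singularity. We prove that it does not for matter obeying the dominant energy condition with non-positive trace, with no assumption of staticity or smallness, and that it does for every linear equation of state stiffer than radiation. The proof rests on one flux inequality. The same inequality gives a global existence theorem, controls the radius of the Cauchy horizon, and carries over to every Lovelock order.

We first recall the equations. Write the metric as
\begin{equation}
ds^2=-A\,du\,dv+r^2d\Omega^2 ,
\end{equation}
where $u$ and $v$ increase to the future and are constant on outgoing and ingoing rays respectively. Subscripts $u,v$ denote derivatives, except on tensor components. A sphere is trapped if $r_u<0$ and $r_v<0$. With $\alpha>0$ the rescaled GB coupling, define
\begin{equation}
f=-\frac{4r_ur_v}{A},\quad \psi=\frac{1-f}{r^2},\quad h(\psi)=\psi+\alpha\psi^2 ,
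\end{equation}
and the quasi-local mass $m$ by
\begin{equation}\label{mass}
2m=r^3h=r(1-f)+\frac{\alpha(1-f)^2}{r}.
\end{equation}
We always work on the branch $h'=1+2\alpha\psi>0$, which has a GR limit. On it $m$ and $\psi$ have the same sign, and
\begin{equation}\label{branch}
h'=\sqrt{1+\frac{8\alpha m}{r^3}},\qquad f=1+\frac{r^2}{2\alpha}(1-h').
\end{equation}
A constant $m>\sqrt\alpha$ gives the static black hole, with horizons $r_\pm=m\pm\sqrt{m^2-\alpha}$.

We use geometric units and absorb $8\pi$ into the stress tensor. Put $W=2T_{uv}/A$ and $P=T^\theta{}_\theta$, so that the trace is $T=2(P-W)$, and put $F=2\psi h'-3h=\alpha\psi^2-\psi$. The $D\to4$ limit of the spherical EGB equations \cite{maeda} is
\begin{align}
\left(\frac{r_u}{A}\right)_u&=-\frac{rT_{uu}}{2Ah'},\label{ray}\\
r_{uv}&=\frac{rA}{4h'}(F+W),\label{wave}\\
(r^2T_{uu})_v&=-\frac A2\left[(r^2W)_u+2rr_uP\right],\label{cons}
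\end{align}
together with their mirror images under $u\leftrightarrow v$. The conservation law (\ref{cons}) follows from the Bianchi identity, and it is equivalent to the angular equation wherever $r_u\neq0$. Differentiating (\ref{mass}) and using (\ref{ray}) and (\ref{wave}) gives
\begin{equation}\label{mu}
2m_u=r^2\left(Wr_u-\frac{2r_vT_{uu}}{A}\right)
\end{equation}
and its mirror image.

All that we ask of the matter is
\begin{equation}\label{ec}
T_{uu}\geq0,\quad T_{vv}\geq0,\quad W\geq0,\quad T\leq0 .
\end{equation}
The first three conditions follow from the dominant energy condition. For a diagonal stress tensor, (\ref{ec}) reads $|p_r|\leq\rho$ and $p_r+2p_t\leq\rho$. It holds for dust, fluids with $0\leq p\leq\rho/3$, kinetic gases, null dust, Maxwell and Yang-Mills fields, and any mixture of them. A massless scalar field does not satisfy it in general.

We consider two initial value problems. In the first, data are given on the past edges $u=u_0$ and $v=v_0$ of a rectangle $[u_0,u_1]\times[v_0,v_1]$, with $m\geq0$ on $v=v_0$. In the second, which describes collapse, data are given on the edge $u=u_0$ of a triangle $u_0\leq u\leq v\leq v_1$, with $v_0=u_0$ and a centre at $u=v$. In both we assume $r_u<0$ on $u=u_0$.

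Let $\mathcal D$ be any subset of the rectangle or triangle that contains the initial edges and the causal past of each of its points. We suppose that the solution is smooth on $\mathcal D$, with $r>0$ off the centre, and that the part of the centre lying in $\mathcal D$ is regular. Nothing is assumed about the future boundary of $\mathcal D$.

The usual monotonicity argument \cite{hayward,maeda} gives
\begin{equation}\label{signs}
r_u<0,\qquad m\geq0,\qquad f\leq1,\qquad h'\geq1
\end{equation}
throughout $\mathcal D$. Indeed $r_u/A$ is non-increasing in $u$, so $r_u<0$. Where $r_v\leq0$ we then have $f\leq0$ and $m>0$. If $r_v>0$ at a point, the mirror of (\ref{ray}) gives $r_v>0$ on the whole outgoing ray to its past. There $m_v\geq0$ by the mirror of (\ref{mu}), and the ray starts with $m\geq0$. Hence $\psi\geq0$, which gives the last two inequalities.

That argument gives no upper bound on the mass in the trapped region, where it can inflate \cite{poisson}. To obtain one we introduce the non-negative quantities
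\begin{equation}
\kappa=-\frac{A}{4r_u},\quad J=-\frac{r^3T_{uu}}{2r_u},\quad E=\kappa\,(2m+r^3W).
\end{equation}
Then $r_v=\kappa f$, and (\ref{ray}), (\ref{wave}) and (\ref{mu}) become
\begin{align}
(\ln\kappa)_u&=-\frac{J}{r^2h'},\label{ku}\\
(\ln|r_u|)_v&=-\frac{r\kappa(F+W)}{h'},\label{nv}\\
2m_u&=r^2Wr_u-\frac{fJ}{r}.\label{mJ}
\end{align}
Differentiating $J$ with the help of (\ref{cons}) and (\ref{nv}), and $E$ with the help of (\ref{ku}) and (\ref{mJ}), we find
\begin{align*}
J_v&=\kappa J\Big[\frac fr+\frac{r(F+W)}{h'}\Big]-r\kappa(r^2W)_u+\frac{r^2AP}{2},\\
E_u&=-\kappa J\Big[\frac fr+\frac{r(h+W)}{h'}\Big]+r\kappa(r^2W)_u-\frac{r^2AW}{2}.
\end{align*}
Since $F-h=-2\psi$, the sum is\footnote{The sign of the trace has been exploited before in GR, for collisionless matter in \cite{rendall} and in Andr\'easson's bound on the compactness of static stars \cite{andreasson}. The quantity $E$ is a null analogue of the combination $m+4\pi r^3p_r$ used in the latter.}
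\begin{equation}\label{id}
J_v+E_u=-\frac{2r\psi\kappa}{h'}J+\frac14r^2AT\leq0 .
\end{equation}

Integrate (\ref{id}) over the past of a point of $\mathcal D$. Both $J$ and $E$ vanish at a regular centre, and so
\begin{equation}\label{flux}
\int J\,du+\int E\,dv\leq I ,
\end{equation}
where the integrals run along the ingoing and the outgoing ray ending at that point, and
\begin{equation}
I=\int_{v_0}^{v_1}E(u_0,v)\,dv+\int_{u_0}^{u_1}J(u,v_0)\,du .
\end{equation}
The second term is absent for the triangle. The number $I$ is finite, is fixed by the data, and does not depend on how the rays are labelled.

The inequality (\ref{flux}) is also true in GR. What the GB term adds is the algebraic inequality
\begin{equation}\label{key}
2mr\geq\alpha(1-f)^2\geq-4\alpha f ,
\end{equation}
which follows from (\ref{mass}) and $f\leq1$. Together they give our basic estimate.

\medskip
(I) \emph{Assume (\ref{ec}). Let $M>0$ be an upper bound for $m$ on $u=u_0$, and put $M_*=Me^{I/4\alpha}$ and $r_c=\alpha/(8M_*)$. Then throughout $\mathcal D$}
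\begin{gather}
m\leq M_*,\qquad 0\leq1-f\leq\tfrac12\sqrt{r/r_c},\label{a}\\
r(u,v)\geq e^{-I/4\alpha}\,r(u,v')\quad\text{for } v'\leq v,\label{b}\\
e^{-1-I/r_c^2}\leq\frac{\kappa(u,v)}{\kappa(u_0,v)}\leq1 .\label{c}
\end{gather}
\emph{In particular, every trapped sphere has}
\begin{equation}\label{rmin}
r\geq\frac{\alpha}{2M}\,e^{-I/4\alpha}.
\end{equation}

To prove this, note that (\ref{mJ}) and (\ref{key}) give
\[
2m_u\leq-\frac{fJ}{r}\leq2m\,\frac{J}{4\alpha}.
\]
Integration along an ingoing ray, using (\ref{flux}), yields $m\leq M_*$. The first inequality in (\ref{key}) then gives the bound on $f$, and $f<0$ forces $r>4r_c$, which proves (\ref{rmin}). Next, (\ref{key}) gives
\[
E\geq2m\kappa\geq-4\alpha(\ln r)_v ,
\]
and integration along an outgoing ray yields (\ref{b}).

For (\ref{c}) we integrate (\ref{ku}) along an ingoing ray, on which $r$ decreases. The upper bound is immediate. The part of the ray with $r\geq r_c$ lowers $\ln\kappa$ by at most $I/r_c^2$. On the rest $f\geq1/2$, so that $0\leq J\leq-4rm_u$ by (\ref{mJ}). As $h'\geq\sqrt{8\alpha m/r^3}$, we have there
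\[
\frac{J}{r^2h'}\leq-4m_u\sqrt{\frac{r_c}{8\alpha m}}=-\left(\sqrt{\frac{m}{M_*}}\right)_u
\]
while $m>0$. If $m$ reaches zero, then $m$ and $J$ vanish from there on. This part therefore contributes at most $1$, and (I) is proved.

The bound (\ref{rmin}) is the dynamical form of the static relation $r_->\alpha/2m$. Its causal meaning is seen in the coordinates $(v,r)$, in which
\begin{equation}
ds^2=-4\kappa^2f\,dv^2+4\kappa\,dv\,dr+r^2d\Omega^2 .
\end{equation}
By (I), $\kappa$ lies between positive constants and $f\to1$ uniformly as $r\to0$. The surfaces of small constant $r$ are thus uniformly timelike, as they are in the static solution.

In the collapse problem we have $r_v=\kappa f\geq b$ wherever $r\leq r_c$, with a constant $b>0$ fixed by the data. Hence
\begin{equation}
r(u,v)\geq\min\{r_c,\ b\,(v-u)\}.
\end{equation}
Suppose that the centre first becomes singular at $u=v=v_s<v_1$. The light cones emitted just before that instant all open at a uniform rate. As far as the solution extends off the centre, their limit $u=v_s$ is a null boundary of positive radius issuing from the singularity. Such a singularity is locally naked, which is the dynamical counterpart of being timelike.

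Now consider a spacelike singularity, by which we mean a spacelike piece of the boundary of the $(u,v)$ diagram on which $r\to0$, as in the Schwarzschild solution. If it lies to the future, each of its interior points is the future vertex of a small closed rectangle that otherwise lies in the spacetime. The following statement excludes this, and its time reverse excludes such a singularity in the past. It makes no assumption on the signs of $r_u$ or $m$.

\medskip
(II) \emph{Let a solution obeying (\ref{ec}) be smooth, with $r>0$, on $[u_0,u_1]\times[v_0,v_1]$ with the vertex $(u_1,v_1)$ removed. Then $\inf r>0$. Hence no spherically symmetric $4D$-EGB spacetime obeying (\ref{ec}) has a spacelike singularity.}
\medskip

Suppose that $\inf r=0$. By (\ref{ray}), $r$ takes its minimum over any ingoing segment at an endpoint. If $r_v\geq0$ held on the whole edge $u=u_1$, then $r$ would be bounded away from zero on both edges $u=u_0$ and $u=u_1$, and hence everywhere. So $r_v<0$ at some point of the edge $u=u_1$. By continuity and the mirror of (\ref{ray}), $r_v<0$ on a smaller rectangle with the same future vertex.

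Exchanging $u$ and $v$ and shrinking again, we may take this rectangle to be trapped. Then $r_u<0$ and $m>0$ on it, and (\ref{b}) bounds $r$ away from zero there. On the remainder of the original rectangle compactness does the same. This contradiction proves (II).

The trace condition is sharp. Take a contracting flat Friedmann solution with scale factor $a$ and $p=\omega\rho$, $0\leq\omega\leq1$. It has $\psi=\dot a^2/a^2$ and $3h=\rho\propto a^{-3(1+\omega)}$, so that $\sqrt\psi$ grows like $a^{-3(1+\omega)/4}$ as $a\to0$. The remaining conformal time,
\begin{equation}
\int\frac{dt}{a}=\int_0\frac{da}{a^2\sqrt\psi},
\end{equation}
is finite exactly when $\omega>1/3$, and the singularity is then spacelike.\footnote{The singularity of homogeneous dust is called spacelike in \cite{mtd} because all shells reach it at the same comoving time. It lies at infinite conformal time, however, and is not a spacelike piece of the conformal boundary.} These solutions obey the dominant energy condition and have $T=(3\omega-1)\rho$. Thus $T\leq0$ cannot be weakened to $T\leq\epsilon\rho$ for any $\epsilon>0$.

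Energy conditions alone cannot prevent the matter from breaking down at positive radius, as dust does when shells cross. We can rule this out as well for two streams of null dust, a Maxwell charge $Q$ and a magnetic $SU(2)$ Yang-Mills field $w$. With the gauge coupling scaled to unity, this matter is described by
\begin{gather}
r^2T_{uu}=L_{\rm out}(u)+4w_u^2,\quad r^2T_{vv}=L_{\rm in}(v)+4w_v^2,\nonumber\\
W=P=\frac{Q^2+(1-w^2)^2}{r^4},\label{matter}\\
w_{uv}=\frac{A}{4r^2}\,w(1-w^2),\label{ym}
\end{gather}
where $L_{\rm in},L_{\rm out}\geq0$ are arbitrary smooth functions. It satisfies (\ref{cons}), its mirror and (\ref{ec}). Pure null dust is the case $Q=0$, $w=1$.

\medskip
(III) \emph{Take smooth data for this matter on the past edges of a rectangle, obeying the equations along those edges, with $r>0$, $r_u<0$ and $\psi\geq0$. Whatever their size, they have a unique smooth solution on the whole closed rectangle.}
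\medskip

Equations (\ref{wave}), (\ref{ym}) and (\ref{ku}) are two semilinear wave equations and a transport equation. Their right-hand sides are smooth functions of $u$ and $U=(r,r_u,r_v,\kappa,w,w_u,w_v)$ on the open set $\mathcal O$ where $r>0$, $r_u<0$, $\kappa>0$ and $h'>0$. Picard iteration solves them uniquely on a small square, whose size depends only on a compact subset of $\mathcal O$ containing the data on its past edges. Higher derivatives obey linear equations, so the solution is smooth.

The remaining field equations propagate. The difference $\Delta_{\mu\nu}$ between the two sides of the field equation obeys (\ref{cons}) and its mirror, by the Bianchi identity. We have imposed $\Delta_{uu}=\Delta_{uv}=0$, so (\ref{cons}) gives $\Delta^\theta{}_\theta=0$. The mirror equation then gives $(r^2\Delta_{vv})_u=0$, and $\Delta_{vv}$ vanishes initially.

It remains to confine $U$ to a fixed compact subset of $\mathcal O$ on any domain $\mathcal D$ already constructed. By $r_u<0$ and (\ref{b}), $r$ lies between positive constants $r_{\min}$ and $r_{\max}$. By (\ref{a}) and (\ref{c}), $\kappa$, $1/\kappa$ and $r_v=\kappa f$ are bounded, and $h'\geq1$ by (\ref{signs}). Since $|F|\leq h$, (\ref{nv}) gives
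\begin{equation}\label{nub}
|(\ln|r_u|)_v|\leq E/r^2,
\end{equation}
so $\ln|r_u|$ is bounded by (\ref{flux}). Also $J\geq2rw_u^2/|r_u|$, and the Schwarz inequality gives
\[
\left(\int|w_u|\,du\right)^2\leq\frac I2\ln\frac{r_{\max}}{r_{\min}} .
\]
Thus $w$ is bounded, and integration of (\ref{ym}) bounds $w_u$ and $w_v$. Finitely many squares of one size, filled in row by row, now cover the rectangle. This proves (III).

We may apply (III) for every $v_1$, so that the solution fills a strip $[u_0,u_1]\times[v_0,\infty)$. Inside a black hole the null edge $v=\infty$ is the Cauchy horizon. Since $I$ may diverge with $v_1$, it is still conceivable that strong outgoing radiation contracts this edge to zero radius. We now exclude that, again for general matter, under a condition on a single ray. Let $\bar J=-r^3T_{vv}/(2r_v)$ be the mirror of $J$.

\medskip
(IV) \emph{Let a solution obeying (\ref{ec}) be smooth, with $r>0$, on the strip. Suppose that the ray $u=u_0$ is trapped, and that on it $r<\sqrt\alpha$, $r\to r_\infty>0$ and}
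\begin{equation}\label{tail}
\int_{v_0}^\infty|r_v|B\,dv<\infty,\quad B(v)=\int_{v_0}^v\bar J(u_0,v')\,dv'.
\end{equation}
\emph{Then $r$ is bounded away from zero on the whole strip.}
\medskip

On the strip $r_u<0$ and $r\leq r_0=r(u_0,v_0)<\sqrt\alpha$. Wherever $r_v\leq0$ we have $\psi\geq1/r_0^2$, and so $F\geq\delta h$ with $\delta=(\alpha-r_0^2)/(\alpha+r_0^2)$. Writing $H=r^2h'=r^2+2\alpha(1-f)$, we get from (\ref{wave})
\begin{equation}\label{blue}
r_{uv}\geq\delta\,\frac{|r_u|E}{H}>0\qquad\text{wherever } r_v\leq0 .
\end{equation}

Suppose that $\inf r=0$. Then $r_v<0$ at some point $(u_1,v')$. By (\ref{blue}), $r_v$ cannot pass from non-negative to negative values along an ingoing ray. So the whole segment $v=v'$ is trapped, and with it the part of the strip to its future. Our hypotheses persist when $v_0$ is raised to $v'$, so we may take the whole strip to be trapped. Then $r(u_1,v)\to0$.

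In the trapped strip the mirror of (\ref{flux}) also holds. It gives $\int_{v_0}^v\bar J(u,v')\,dv'\leq C+B(v)$ for every $u$, where $C$ denotes constants independent of $u$ and $v$. Moreover
\[
-f_v=-\frac{f\bar J}{H}+\frac{4r_vr_{uv}}{A}\leq\frac{\bar J}{2\alpha}.
\]
Therefore $H_v\leq\bar J$, and $H\leq C+B(v)$. Multiply (\ref{blue}) by $H$ and integrate over the strip. As $\int r_{uv}\,du\leq|r_v(u_0,v)|$, condition (\ref{tail}) gives
\begin{equation}\label{bulk}
\delta\iint|r_u|E\,du\,dv\leq\int(C+B)\,|r_v(u_0,v)|\,dv<\infty .
\end{equation}

By (\ref{blue}), $|r_u|$ decreases with $v$ to a limit $\nu(u)\geq0$. Dominated convergence gives $\int\nu\,du=r_\infty>0$, so $\nu>0$ on a set of positive measure. Since $|r_u|\geq\nu$, (\ref{bulk}) shows that $\int_{v_0}^\infty E(u',v)\,dv<\infty$ for some $u'<u_1$. On the rectangles $[u',u_1]\times[v_0,v_1]$ the number $I$ is then bounded independently of $v_1$. Now (\ref{b}) contradicts $r(u_1,v)\to0$, and (IV) is proved.

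The hypotheses hold in the standard setting for mass inflation \cite{poisson}, where an outflux of null dust is switched on at a trapped ray $u=u_0$ of an ingoing Vaidya solution. On that ray $\kappa=1/2$, $W=0$ and $m(v)$ increases to a limit $m_\infty>\sqrt\alpha$. It is enough that
\begin{equation}\label{price}
\int^\infty(m_\infty-m)\,dv<\infty ,
\end{equation}
which covers every influx $L_{\rm in}=O(v^{-q})$ with $q>2$.

To check this, note that $2r_v=f(r,m)<0$, with $f$ given by (\ref{branch}). Hence $r$ decreases to the inner radius $r_-<\sqrt\alpha$ of the final black hole, and we may start at a large $v_0$. On the ray $H$, $r_v$ and $E/r^2$ are bounded, and $\bar J=H(\ln|r_v/A|)_v$ with $A=2|r_u|$. By (\ref{nub}), $B\leq C(1+v-v_0)$. Thus (\ref{tail}) follows if
\[
\int_{v_0}^\infty(v-v_0)|r_v|\,dv=\int_{v_0}^\infty(r-r_-)\,dv
\]
is finite. As $\partial f/\partial r<0$ at the inner horizon, there is a $\gamma>0$ such that $2r_v\leq-\gamma(r-r_-)+C(m_\infty-m)$ at late times. Integrating this and using (\ref{price}) gives the required finiteness.

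We now compare with other dimensions and orders. Let $D=n+2\geq4$ and
\begin{equation}
h=\sum_{i=1}^N\alpha_i\psi^i,\quad \alpha_1=1,\quad\alpha_i\geq0,\quad\alpha_N>0,
\end{equation}
where terms with $2i\geq D$ are understood in the rescaled sense \cite{reglov}. The branch is the interval of $\psi$ containing $[0,\infty)$ on which $h'>0$. Put $2m=r^{n+1}h$ and $F=2\psi h'-(n+1)h$, and absorb $16\pi/n$ into the stress tensor, whose trace is $T=nP-2W$. Equations (\ref{ray}) and (\ref{wave}) are then unchanged. In (\ref{cons}) and (\ref{mu}), $r^2$ becomes $r^n$ and $2rr_uP$ becomes $nr^{n-1}r_uP$. The proof of (\ref{signs}) is as before.

\medskip
(V) \emph{Conditions (\ref{ec}) exclude spacelike singularities if and only if $D\leq2N$. In that case $m$ is bounded on $\mathcal D$, $\kappa$ lies between positive constants, and $f\to1$ uniformly as $r\to0$.}
\medskip

Let $k=2N-D+1\geq1$, and define
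\[
J=-\frac{r^{n+k}T_{uu}}{2r_u},\qquad E=\kappa r^{n+k}(kh+W).
\]
Then $(\ln\kappa)_u=-J/(r^{n+k-1}h')$ and $2m_u=r^nWr_u-fJ/r^k$. In $J_v+E_u$ the terms $k\kappa fJ/r$, $r\kappa JW/h'$ and $r^k\kappa(r^nW)_u$ cancel as they did above, leaving
\begin{multline}
J_v+E_u=\frac{r\kappa J}{h'}(F-kh)\\
+\frac A4r^{n+k-1}\big[T-2(k-1)W-k(k-1)h\big].
\end{multline}
This is non-positive because $F-kh=2(\psi h'-Nh)\leq0$, so (\ref{flux}) holds. In place of (\ref{key}) we have
\[
2mr^k\geq\alpha_N(1-f)^N\geq-\alpha_Nf .
\]

It follows that $m_u\leq mJ/\alpha_N$ and $E\geq-\alpha_N(\ln r)_v$. The mass bound and (\ref{b}) therefore hold with $\alpha_N$ in place of $4\alpha$, and $1-f=O(r^{k/N})$. At small $r$, where $f\geq1/2$, we have $0\leq J\leq-4r^km_u$. Together with $h^{1-1/N}\leq Ch'$ this gives $-(\ln\kappa)_u\leq-Cr^{k/N}(m^{1/N})_u$, which bounds $\kappa$ below as in (I). The proof of (II) applies without change.\footnote{For $N\geq D-1$, and so for every order $N\geq3$ in four dimensions, (II) holds even without the condition $T\leq0$. Take the trapped rectangle in its proof small enough that $r$ is small on it. There $\psi\geq r^{-2}$ gives $F\geq(1-Cr^2)\psi h'\geq0$, so $r_{uv}\geq(1-Cr^2)r_ur_v/r$ by (\ref{wave}). Hence $e^{Cr^2/2}|r_v|/r$ is non-increasing in $u$, and $(\ln r)_v$ is bounded.}

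For $D>2N$ the static vacuum black hole, which for $N=2$ is that of Boulware and Deser \cite{boulware}, is already a counterexample. Near $r=0$ it has $1-f\simeq(2m/\alpha_N)^{1/N}r^{2-(D-1)/N}$. If $D>2N+1$, then $f\to-\infty$. If $D=2N+1$, the horizon equation $2m=\sum_i\alpha_ir_h^{D-1-2i}$ gives $2m>\alpha_N$, and $f$ has a negative limit. In both cases $f<0$ near $r=0$ and $\int dr/|f|$ converges there, so the singularity is spacelike. This completes the proof of (V). The theories that exclude spacelike singularities are precisely those whose highest term is present only through the rescaling.

These results bear on the question raised in \cite{dadhich}, of how a coupling can act as a charge on the horizon and yet leave no charge at infinity. Compare (\ref{mass}) with the Reissner-Nordstr\"om relation $2M=r(1-f)+Q^2/r$. The place of $Q^2$ is taken by $\alpha(1-f)^2$, which equals $\alpha$ on a horizon and vanishes at infinity. It also grows without bound as a sphere becomes more strongly trapped, so that inflating the mass strengthens the repulsion. This is the content of (\ref{key}), and a fixed Maxwell charge provides no such inequality.

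Finally we note the limits of what has been shown. The results are confined to spherical symmetry and to (\ref{ray})--(\ref{cons}). In a scalar-tensor completion \cite{review} they apply to those solutions whose metric obeys these equations, and we make no claim about other configurations of the extra scalar. Statement (IV) bounds the radius of the Cauchy horizon but not its curvature, which mass inflation may still make infinite. There is also no conflict with geodesic incompleteness \cite{difilippo}. A $4D$-EGB black hole does have a future boundary, but under (\ref{ec}) no part of that boundary is a spacelike surface of zero radius.

\end{document}
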